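\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\oV}{\overline{\mathcal V}}
\newcommand{\omu}{\overline\mu}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fcfm}{\textnormal{\textsc{fcfm}}}
\newcommand{\Ncond}{\textnormal{\textsc{Ncond}}}
\newcommand{\Icond}{\textnormal{\textsc{Icond}}}
\newcommand{\Stab}{\textnormal{\textsc{Stab}}}
\newcommand{\intv}[2]{\llbracket #1,#2\rrbracket}

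\begin{document}

\title[First Come, First Matched with arbitrary classes]{First Come, First Matched with arbitrary classes and random compatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a finite multigraph, the policy `First Come, First Matched' (\fcfm) is known to be stable under the necessary Hall-type condition \Ncond, with a stationary law of product form. We treat the model in which the classes range over any standard probability space and compatibilities are drawn from any connected kernel. We prove that \fcfm\ has a stationary probability if and only if \Ncond\ holds, and that this probability is unique and of product form. The stationary buffer may be infinite: it is finite exactly when the inverse of the degree function is integrable. If either condition fails, no matching procedure is stable, even with knowledge of the future. Hence \fcfm\ is maximal on all these compatibility structures.
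\end{abstract}

\maketitle

\section{Introduction}

In a stochastic matching model, items arrive at random, wait in a buffer, and leave in compatible pairs. Such models are used for organ exchanges, housing allocation and online platforms. One asks whether the buffer can be kept under control, by which policies, and what the steady state is. The policy `First Come, First Matched' (\fcfm), which gives each arrival the oldest compatible item, was first studied in the bipartite setting \cite{CKW,AW}. There its stationary law has a product form, which is explained in \cite{ABMW} by a reversibility property.

Mairesse and Moyal \cite{MM} considered single arrivals, with classes drawn from a law $\mu$ on the nodes of a finite graph. They showed that stability requires the condition \Ncond: each independent set must have smaller mass than its neighborhood. Some policies are unstable even under this condition \cite{MP}. Moyal, Bu\v si\'c and Mairesse \cite{MBM21} proved that it is sufficient for \fcfm, which is therefore called \emph{maximal}, and found the product form. Begeot, Marcovici, Moyal and Rahme \cite[Theorem 1]{BMMR} obtained both conclusions on finite multigraphs, where a class may be compatible with itself. Their theorem is our starting point.

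Comte \cite{Com} then identified these models as order-independent loss queues \cite{BK}, which gives shorter proofs and covers directed compatibilities and abandonment. Soprano-Loto, Jonckheere and Moyal \cite{SJM} allowed random compatibilities, drawn from a stochastic block model, and proved that policies of Max-Weight type are stable under \Ncond. Stabilizability on hypergraphs is studied in \cite{Mat,NB}. All these works have finitely many classes. For a continuum of classes, Manjrekar \cite{Man} gave a product form for bipartite \fcfm\ matching in a compact metric space. In his model items abandon at a positive rate, so stability is automatic.

In many applications an item is described by a position, a score or a list of attributes, and some items are far harder to match than others. We therefore let $\mu$ be a law on any standard Borel space, and declare two items of classes $x$ and $y$ compatible with probability $\kappa(x,y)$, for any connected symmetric kernel $\kappa$. There is no abandonment and no regularity assumption. This includes countable multigraphs, geometric graphs and graphons.

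In this generality \Ncond\ no longer implies positive recurrence. We show that exactly one condition has to be added: if $D(x)$ is the probability that a new item is compatible with an item of class $x$, then $1/D$ must be integrable. Under the two conditions \fcfm\ is positive recurrent (Theorem \ref{thm:stab}), and otherwise no matching procedure is stable (Proposition \ref{prop:nec}). We then remove the integrability condition by allowing infinite buffers. Our main result, Theorem \ref{thm:main}, is that \Ncond\ alone is necessary and sufficient for \fcfm\ to have a stationary probability, which is then unique and of product form. When $1/D$ is not integrable, every item is matched in this steady state, but the buffer never empties, so no regeneration argument is available.

Several tools are borrowed. The verification that a product form is stationary is a version, for infinite words, of the partial balance computation for order-independent queues \cite{BK,Com}. The estimate that replaces the finite sum over independent sets in \cite{BMMR} is in the spirit of the counting method of Kleitman and Winston \cite{KW}. The critical case is excluded by an argument of Choquet--Deny type \cite{CD}. For uniqueness we follow discrepancies in a stationary coupling, as in \cite{Lig}, and adapt the non-expansiveness and the erasing words of \cite{MBM23} to a setting where no class need occur twice.

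Sections \ref{sec:prelim} and \ref{sec:model} set up the notation and the model. The results are stated in Section \ref{sec:results} and illustrated in Section \ref{sec:examples}. Sections \ref{sec:nec}, \ref{sec:stab} and \ref{sec:main} contain the proofs.

\section{Preliminary}\label{sec:prelim}

\subsection*{General notation}
We write $\N=\{0,1,\dots\}$, $\N_+=\N\setminus\{0\}$ and $\intv pq=[p,q]\cap\Z$. The upper density of $A\subset\N_+$ is $\limsup_N|A\cap\intv1N|/N$. The integral of $\phi$ against a measure $\nu$ is often written $\nu\phi$.

\subsection*{Kernels}
Let $\V$ be a standard Borel space of \emph{classes}, and let $\kappa:\V^2\to[0,1]$ be measurable and symmetric. Let $\mathscr M(\kappa)$ be the set of probabilities $\mu$ on $\V$ for which $\kappa$ is \emph{connected}. This means that $\kappa$ is not $\mu^{\otimes2}$-a.e.\ zero, and that there is no set $A$ with $0<\mu(A)<1$ and $\kappa=0$ a.e.\ on $A\times A^c$. Throughout, $\mu\in\mathscr M(\kappa)$. We put
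\[
Kf(x)=\int\kappa(x,y)f(y)\,\mu(\dd y),\qquad D(x)=K1(x),\qquad \E(A)=\{K\ind_A>0\}.
\]
We call $D(x)$ the \emph{degree} of $x$ and $\E(A)$ the \emph{neighborhood} of $A$. By connectedness $D>0$ a.e. After deleting a null set of classes, we assume that $D>0$ everywhere. A measurable set $I$ is \emph{independent} if $\mu(I)>0$ and $\kappa=0$ a.e.\ on $I\times I$. The latter condition is equivalent to $\mu(I\cap\E(I))=0$.

\subsection*{Words}
We add a \emph{blank} letter $\bullet$ and set $\oV=\V\cup\{\bullet\}$, $\omu=\mu+\delta_\bullet$ and $\kappa(\bullet,\cdot)=0$. We use finite words and left-infinite words $w=\dots w_2w_1w_0$ over $\oV$, and write concatenation as juxtaposition. The number of non-blank letters of $w$ is $|w|\le\infty$, and $\varepsilon$ is the left-infinite blank word. We write $w^{(t)}=\dots w_{t+1}w_t$ for $w$ with its last $t$ letters deleted, and $w_{[k]}$ for $w$ with $w_k$ replaced by a blank. Set
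\[
f_w(y)=\prod_k\bigl(1-\kappa(w_k,y)\bigr),\qquad c(w)=\int f_w\,\dd\mu,\qquad D(w)=1-c(w),
\]
and $D_t(w)=D(w^{(t)})$. For a one-letter word, $D$ is the degree. The quantities $f_w$, $c(w)$ and $D(w)$ do not depend on the blanks or on the order of the letters, and
\begin{equation}\label{eq:incr}
D(wx)-D(w)=Kf_w(x),\qquad x\in\V.
\end{equation}

\section{The model}\label{sec:model}

\subsection{Stochastic matching model on a kernel}
The input is an i.i.d.\ sequence $\xi_n=(V_n,(U_{n,k})_{k\ge1})$, where $V_n$ has law $\mu$, the $U_{n,k}$ are uniform on $[0,1]$, and all these variables are independent. Item $n$ arrives at time $n$ and has class $V_n$. Items $i<j$ are \emph{neighbors} (or compatible) if $U_{j,j-i}<\kappa(V_i,V_j)$. This defines a random graph $G$ on the items. Under \fcfm, an arriving item leaves at once with its oldest neighbor in the buffer if it has one, and joins the buffer otherwise.

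\subsection{State space}
The state $W_n$ is the left-infinite word whose letter of index $k$ is $V_{n-k}$ if item $n-k$ is in the buffer just after the $n$-th arrival, and $\bullet$ otherwise. In state $w$, the next item has a neighbor of age at least $t$ in the buffer with probability $D_t(w)$. So the rule is almost surely well defined exactly on the set
\[
\W=\{w: D_t(w)\to0\text{ as }t\to\infty\},
\]
which we take as state space. It contains all words with $|w|<\infty$. If $D$ is bounded away from $0$, it contains no others.

\subsection{Markov representation}
The sequence $(W_n)$ is a Markov chain on $\W$, with transition operator
\begin{equation}\label{eq:P}
P\phi(w)=\int f_w(x)\phi(wx)\,\mu(\dd x)+\sum_{k\ge0}\bigl(D_k(w)-D_{k+1}(w)\bigr)\phi(w_{[k]}\bullet).
\end{equation}
By Kolmogorov's theorem, each stationary probability has a \emph{stationary version} $(\xi_n,W_n)_{n\in\Z}$, which obeys the \fcfm\ rule and in which $(\xi_k)_{k>n}$ is independent of $(\xi_k,W_k)_{k\le n}$ for each $n$.

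The \emph{stability region} $\Stab(\kappa,\fcfm)$ is the set of $\mu\in\mathscr M(\kappa)$ for which the chain started at $\varepsilon$ has a finite mean return time to $\varepsilon$.

\section{Main results}\label{sec:results}

Two conditions on $\mu$ play a role:
\begin{align*}
\Ncond(\kappa)&=\bigl\{\mu\in\mathscr M(\kappa):\mu(I)<\mu(\E(I))\text{ for every independent set }I\bigr\},\\
\Icond(\kappa)&=\Bigl\{\mu\in\mathscr M(\kappa):\int\frac{\mu(\dd x)}{D(x)}<\infty\Bigr\}.
\end{align*}
Both are necessary for stability, even in a weak sense and for procedures that may delay matches and see the future. For a matching $m$ of the graph $G$ on $\N_+$, let $Q_n(m)$ be the number of items of $\intv1n$ that $m$ does not match within $\intv1n$.

\begin{proposition}\label{prop:nec}
Suppose that $\mu\notin\Ncond(\kappa)\cap\Icond(\kappa)$. Then almost surely, for every matching $m$ and every $M\in\N$, the set $\{n:Q_n(m)\le M\}$ has density zero.
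\end{proposition}

In all other cases \fcfm\ is stable.

\begin{theorem}\label{thm:stab}
The policy \fcfm\ is maximal on every kernel:
\[
\Stab(\kappa,\fcfm)=\Ncond(\kappa)\cap\Icond(\kappa).
\]
For $\mu$ in this set, the chain has a stationary probability $\Pi$ such that $\int z^{|w|}\,\Pi(\dd w)$ is finite for some $z>1$. Under $\Pi$, the list $x_1\dots x_q$ of the classes of the waiting items, oldest first, has law
\begin{equation}\label{eq:finitePF}
\alpha\prod_{1\le i<j\le q}\bigl(1-\kappa(x_i,x_j)\bigr)\prod_{l=1}^q\frac{\mu(\dd x_l)}{D(x_1\dots x_l)},\qquad q\ge0,
\end{equation}
where $\alpha=\Pi(\{\varepsilon\})>0$ is the normalizing constant.
\end{theorem}

If $\mu\notin\Icond(\kappa)$, the term $q=1$ of \eqref{eq:finitePF} already has infinite mass. We therefore need a notion of product form that does not refer to the empty buffer. For $u\in\W$, $x\in\V$ and $a_1,\dots,a_t\in\oV$, let
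\[
\ell(u;x)=f_u(x),\qquad\ell(u;\bullet)=c(u),\qquad\ell(u;a_1\dots a_t)=\prod_{i=1}^t\ell(ua_1\dots a_{i-1};a_i),
\]
and define the operator
\[
L\phi(u)=\int\ell(u;a)\phi(ua)\,\omu(\dd a)=\int f_u(x)\bigl(\phi(ux)+\phi(u\bullet)\bigr)\mu(\dd x).
\]

\begin{definition}
A probability $\Pi$ on $\W$ has \emph{product form} if $\Pi L=\Pi$. Equivalently, for all $t\ge1$ and all measurable $\phi\ge0$,
\begin{equation}\label{eq:PF}
\Pi\phi=\int\Pi(\dd u)\int\ell(u;v)\,\phi(uv)\,\omu^{\otimes t}(\dd v).
\end{equation}
\end{definition}

Taking $u=\varepsilon$ and summing over the positions of the blanks gives back \eqref{eq:finitePF}. Call a function of $w$ \emph{local} if it is bounded, measurable, and depends on finitely many letters.

\begin{theorem}\label{thm:main}
The \fcfm\ chain has a stationary probability if and only if $\mu\in\Ncond(\kappa)$. In that case:
\begin{enumerate}
\item[(i)] the stationary probability $\Pi$ is unique, and it is also the unique probability of product form;
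\item[(ii)] for every initial state $w\in\W$ and every local function $\phi$,
\[
\frac1N\sum_{n=0}^{N-1}P^n\phi(w)\longrightarrow\Pi\phi;
\]
\item[(iii)] every item is almost surely matched in finite time;
\item[(iv)] the buffer is $\Pi$-a.s.\ finite if $\mu\in\Icond(\kappa)$, and $\Pi$-a.s.\ infinite otherwise.
\end{enumerate}
\end{theorem}

There are thus three regimes. Outside $\Ncond(\kappa)$, \fcfm\ has no steady state. In $\Ncond(\kappa)\setminus\Icond(\kappa)$, it has exactly one, with finite waiting times and an infinite buffer. In $\Ncond(\kappa)\cap\Icond(\kappa)$, it is positive recurrent and the buffer size has an exponential moment.

\begin{remark}
Some averaging is needed in (ii), since the size of a finite buffer changes parity at each step. When $\mu\notin\Icond(\kappa)$, we do not know whether averaging over two consecutive times is enough.
\end{remark}

\section{A few examples}\label{sec:examples}

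\begin{ex}
If $\V$ is finite, then \Icond\ always holds. If moreover $\kappa$ is the adjacency matrix of a multigraph, the first product in \eqref{eq:finitePF} is the indicator of the admissible words, and $D(x_1\dots x_l)=\mu(\E(\{x_1,\dots,x_l\}))$. We recover the maximality and the product form of \cite[Theorem 1]{BMMR}. For a general matrix $\kappa$, we find that \fcfm\ is maximal in the block model of \cite{SJM}.
\end{ex}

\begin{ex}
Let $\kappa\equiv1-r$, with $0<r<1$. By \eqref{eq:finitePF} and Euler's identity,
\[
\int z^{|w|}\,\Pi(\dd w)=\alpha\sum_{q\ge0}\frac{z^qr^{q(q-1)/2}}{(1-r)\cdots(1-r^q)}=\prod_{k\ge0}\frac{1+zr^k}{1+r^k}.
\]
So the buffer size is distributed as a sum of independent Bernoulli variables with parameters $r^k/(1+r^k)$.
\end{ex}

\begin{ex}
Take the half-line multigraph on $\N$, with edges $\{k,k+1\}$ and a self-loop at $0$, and let $\mu(k)$ be strictly decreasing. An independent set $I$ avoids $0$, and $\E(I)$ contains $I-1$, so \Ncond\ holds. Since $\mu(k-1)\le D(k)\le2\mu(k-1)$ for $k\ge1$, the model is stable if and only if
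\[
\sum_{k\ge1}\frac{\mu(k)}{\mu(k-1)}<\infty.
\]
This holds for $\mu(k)\propto((k+1)!)^{-2}$. It fails for $\mu(k)\propto r^k$, although then $\mu(I)\le r\mu(\E(I))$ for every independent set. For such a geometric law no procedure is stable, and \fcfm\ has a unique steady state, with an infinite buffer.
\end{ex}

\begin{ex}
Let $\mu$ be uniform on $(0,1)$ and $\kappa(x,y)=(xy)^a$, with $a>0$. There is no independent set, and $D(x)=x^a/(a+1)$. The stationary probability exists for all $a$, and its buffer is finite exactly when $a<1$.
\end{ex}

\section{Proof of Proposition \ref{prop:nec}}\label{sec:nec}

All the almost sure events used below depend on the input only, not on $m$.

\subsection{Failure of \Ncond}
Let $I$ be independent, with $J=\E(I)$ and $\mu(I)\ge\mu(J)$. Removing a null set from $I$, we assume $I\cap J=\emptyset$. Almost surely, all neighbors of an item with class in $I$ (an $I$-item) are $J$-items. Let $S_n=\sum_{i=1}^n(\ind_I-\ind_J)(V_i)$ and $A=\{n:Q_n(m)\le M\}$.

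Let $n<n'$ be in $A$. Among the $I$-items of $\intv{n+1}{n'}$, at most $M$ are matched into $\intv1n$, and at most $M$ are not matched within $\intv1{n'}$. Hence $S_{n'}-S_n\le2M$. For $n\ge\min A$, put $g_n=\min\{S_k:k\in A,\,k\le n\}$. Then
\[
g_n\le S_n\le g_n+2M,\qquad n\in A.
\]
The sequence $g$ is integer-valued and non-increasing. As $S$ has non-negative drift, the law of large numbers shows that $g$ has $o(N)$ jumps before time $N$.

Cut $\N_+$ into blocks of length $b$. For each block, let $Y$ be the number of ordered pairs $(n,n')$ in it with $|S_n-S_{n'}|\le2M$. These variables are i.i.d., and a block on which $g$ is constant contains at most $\sqrt Y$ elements of $A$. So $A$ has upper density at most $\sqrt{\Eb Y}/b$. This tends to $0$ as $b\to\infty$, because the steps of $S$ are not a.s.\ zero and so $\Pb(|S_k|\le2M)\to0$.

\subsection{Failure of \Icond}
Grouping the level sets $\{k\le1/D<k+1\}$, we find disjoint sets $\U_1,\U_2,\dots$ on each of which $1/D$ has infinite integral. Let $m(i)$ be the partner of $i$, with $m(i)=\infty$ if there is none. Say that $i$ \emph{spans} $n$ if $\min(i,m(i))\le n<\max(i,m(i))$. At most $2Q_n(m)$ items span $n$. So if $Q_n(m)\le M$, there is $j\le2M+1$ such that no $\U_j$-item spans $n$. It is thus enough to fix $\U=\U_j$ and to prove that the set $A$ of times spanned by no $\U$-item has density zero.

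Fix $C,b\in\N_+$. Let $E_n$ be the event that, for some $k\in\intv1b$, item $n+k$ is a $\U$-item with no neighbor in $\intv{n+1}{n+(C+1)k}$. We claim that $\Pb(E_0)\to1$ as $b\to\infty$. Given $\eta>0$, let $Z_k=\{x\in\U:D(x)\le\eta/k\}$. Then $\mu(Z_k)$ decreases to $0$, and $\sum_k\mu(Z_k)=\int_\U\lfloor\eta/D\rfloor\,\dd\mu=\infty$. Choose $k_0$ with $\mu(Z_{k_0})\le1/2$. By the Borel--Cantelli lemma, there is a.s.\ a first $k\ge k_0$ with $V_k\in Z_k$. Given this $k$ and $V_k$, every other class has a law bounded by $2\mu$. So item $k$ has a neighbor in $\intv1{(C+1)k}$ with probability at most $2(C+1)\eta$. As $\eta$ is arbitrary, the claim follows.

Suppose that $n\in A$ and that $E_n$ holds, with witness $k$. Item $n+k$ does not span $n$, so $m(n+k)>n+(C+1)k$. Hence $A$ is disjoint from $\intv{n+k}{n+(C+1)k}$. For $a\in A$, let $\gamma(a)=\min(a^+-a,Cb)$, where $a^+\le\infty$ is the next element of $A$. Assign $n$ to the last element $a$ of $A\cap\intv n{n+k-1}$. Then $1\le a-n+1\le k\le\gamma(a)/C$, so at most $\gamma(a)/C$ times are assigned to $a$. Moreover
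\[
\sum_{a\in A,\ a\le N+b}\gamma(a)\le N+b+Cb.
\]
By the ergodic theorem for the events $E_n$, the upper density of $A$ is at most $1/C+\Pb(E_0^c)$. Let $b\to\infty$ and then $C\to\infty$. \qed

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\subsection{A uniform form of \Ncond}
For measurable $f:\V\to[0,1]$ and $\lambda>0$, let
\[
H_\lambda(f)=\int f\,\bigl(1+e^{-\lambda Kf}\bigr)\,\dd\mu.
\]
This quantity is non-increasing in $\lambda$ and in $\kappa$.

\begin{lemma}\label{lem:gap}
Let $\mu\in\Ncond(\kappa)$.
\begin{enumerate}
\item[(a)] For each $\delta>0$, there are $\lambda>0$ and $\rho\in(0,1)$ such that $H_\lambda(f)\le\rho$ whenever $\mu f\le1-\delta$.
\item[(b)] $\lim_{\lambda\to\infty}\sup_fH_\lambda(f)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, there are $f_n$ with $\mu f_n\le1-\delta$ and $H_n(f_n)>1-1/n$. Along a subsequence, $f_n$ converges weakly in $L^2(\mu)$ to some $f$, with $0\le f\le1$ and $\mu f\le1-\delta$. Then $Kf_n\to Kf$ pointwise, so $e^{-nKf_n}\to0$ on $\{Kf>0\}$. By dominated convergence,
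\[
1\le\mu f+\int_{\{Kf=0\}}f\,\dd\mu.
\]
Thus $I=\{f>0,\,Kf=0\}$ satisfies $\mu(I)\ge1-\mu f\ge\delta$. By symmetry of $\kappa$, we have $\int f\,K\ind_I\,\dd\mu=\int_IKf\,\dd\mu=0$, so $f=0$ a.e.\ on $\E(I)$. Hence $I$ is independent and $\mu(\E(I))\le1-\mu f\le\mu(I)$, a contradiction.

For (b), let $\delta\in(0,1)$ and take $\lambda$ from (a). For every $f$,
\[
(1-\delta)H_\lambda(f)\le H_\lambda((1-\delta)f)\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:decay}
With $\delta,\lambda,\rho$ as in Lemma \ref{lem:gap}(a),
\[
L^t1(w)\le e^\lambda\rho^t\qquad\text{whenever }D(w)\ge\delta\text{ and }t\ge0.
\]
The same holds, with the same constants, if $L$ and $D$ are defined from any kernel $\kappa'\ge\kappa$.
\end{lemma}

\begin{proof}
Let $h(w)=e^{-\lambda D(w)}$. By \eqref{eq:incr}, $Lh(w)=H_\lambda(f_w)h(w)\le\rho h(w)$ when $D(w)\ge\delta$. Appending a letter does not decrease $D$, so this inequality can be iterated. We conclude using $e^{-\lambda}\le h\le1$. The last assertion follows from the monotonicity of $H_\lambda$ in $\kappa$.
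\end{proof}

\subsection{Partial balance}

\begin{proposition}\label{prop:balance}
Every probability $\Pi$ of product form on $\W$ is stationary.
\end{proposition}

\begin{proof}
Let $T\phi(w)=\sum_k(D_k(w)-D_{k+1}(w))\phi(w_{[k]})$. Comparing \eqref{eq:P} with the definition of $L$, it suffices to prove that $\Pi T(\dd w)=c(w)\Pi(\dd w)$, since this gives $\Pi P=\Pi L=\Pi$.

For $w\in\W$ and $x\in\V$, define $r_j=r_j(w,x)\in[0,1]$ by
\[
r_j=\frac{c(w^{(j)}x)}{c(w^{(j)})}\quad\text{if }w_j=\bullet\text{ and }c(w^{(j)})>0,\qquad r_j=1\quad\text{otherwise}.
\]
Let $w=u\bullet v$, where $v$ has $k$ letters. Replacing this blank by $x$ multiplies the weight $\ell$ of a later non-blank letter $y$ by $1-\kappa(x,y)$, and that of a later blank of index $j$ by $r_j$. Also $c(u)-c(ux)=c(u)(1-r_k)$. Therefore
\[
\ell(u;xv)\bigl(c(u)-c(ux)\bigr)=\ell(u;\bullet v)\,f_w(x)\,(1-r_k)\prod_{j<k}r_j.
\]
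Note that $c(u)-c(ux)=(D_k-D_{k+1})(uxv)$. Also, $D_k-D_{k+1}$ vanishes on words whose letter of index $k$ is blank, and $1-r_k$ vanishes on all other words. Applying \eqref{eq:PF} with $t=k+1$ on both sides, we get for $\phi\ge0$
\begin{multline*}
\int\bigl(D_k(w)-D_{k+1}(w)\bigr)\phi(w_{[k]})\,\Pi(\dd w)\\
=\int\phi(w)\int f_w(x)(1-r_k)\prod_{j<k}r_j\;\mu(\dd x)\,\Pi(\dd w).
\end{multline*}
The sum over $k$ of $(1-r_k)\prod_{j<k}r_j$ telescopes and is at most $1$. Hence $\Pi T\le c\,\Pi$ as measures. Finally $L1=2c$, so $\Pi c=1/2$. On $\W$ we have $T1=D$, so $\Pi T$ also has mass $1/2$. The two measures are therefore equal.
\end{proof}

\subsection{Concluding the proof}\label{sec:pi}
If $\mu\in\Stab(\kappa,\fcfm)$, the buffer is empty on a set of times of positive density. Proposition \ref{prop:nec} then gives $\mu\in\Ncond(\kappa)\cap\Icond(\kappa)$.

For the converse, consider the following measure on $\{|w|<\infty\}$:
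\begin{equation}\label{eq:pi}
\pi=\delta_\varepsilon+\sum_{t\ge0}\int\mu(\dd x)\,\delta_{\varepsilon x}L^t.
\end{equation}
Since $\delta_\varepsilon L=\delta_\varepsilon+\int\mu(\dd x)\delta_{\varepsilon x}$, we have $\pi L=\pi$. If the non-blank letters are $x_1,\dots,x_q$, summing over the number of blanks following $x_l$ gives the factor $\sum_nc(x_1\dots x_l)^n=1/D(x_1\dots x_l)$. So erasing the blanks maps $\pi$ to the measure \eqref{eq:finitePF} with $\alpha=1$.

Let $\mu\in\Ncond(\kappa)\cap\Icond(\kappa)$. Choose $\delta>0$ with $\int_{\{D<\delta\}}\dd\mu/D\le1/2$, and call a class \emph{rare} if its degree is less than $\delta$. Take $\lambda,\rho$ from Lemma \ref{lem:gap}(a), and $1<z<\min(2,1/\rho)$.

After its leading blanks, a word with $|w|<\infty$ consists of $j\ge0$ rare letters, each followed by a run of blanks, and then possibly of a non-rare letter followed by $t\ge0$ arbitrary letters. Whatever precedes it, a rare letter with its run of blanks has total weight at most
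\[
\int_{\{D<\delta\}}\sum_{n\ge0}(1-D(x))^n\,\mu(\dd x)\le\frac12.
\]
The non-rare letter has total weight at most $1$. By Lemma \ref{lem:decay}, the last $t$ letters have total weight at most $e^\lambda\rho^t$. Hence
\[
\int z^{|w|}\,\pi(\dd w)\le\sum_{j\ge0}\Bigl(\frac z2\Bigr)^j\Bigl(1+ze^\lambda\sum_{t\ge0}(z\rho)^t\Bigr)<\infty.
\]
So $\Pi=\alpha\pi$, with $\alpha=1/\pi(\W)$, is a probability of product form. It is stationary by Proposition \ref{prop:balance}. By Kac's formula, the mean return time to $\varepsilon$ is at most $1/\alpha$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Two preliminary lemmas}
We say that $\nu_j\to\nu$ \emph{locally} if $\nu_j\phi\to\nu\phi$ for every local $\phi$.

\begin{lemma}\label{lem:compact}
Let $(\nu_j)$ be probabilities on $\W$.
\begin{enumerate}
\item[(a)] Suppose that for each $t$, the law of the last $t$ letters under $\nu_j$ is at most $\omu^{\otimes t}$ plus a measure of mass $o(1)$. Then a subsequence converges locally to a probability on left-infinite words.
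\item[(b)] Suppose that $\nu_j\to\nu$ locally and that
\begin{equation}\label{eq:tight}
\lim_{t\to\infty}\limsup_{j\to\infty}\nu_jD_t=0.
\end{equation}
Then $\nu(\W)=1$, and $\nu_jP\phi\to\nu P\phi$ and $\nu_jL\phi\to\nu L\phi$ for every local $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to a vanishing error, the law of the last $t$ letters has a density with values in $[0,1]$. By diagonal extraction, these densities converge weakly in $L^2(\omu^{\otimes t})$ for all $t$. The limits are consistent probability densities, and Kolmogorov's theorem applies.

(b) Each $D_t$ is an increasing limit of local functions, so $\nu D_t\le\limsup_j\nu_jD_t$. Since $D_t$ decreases in $t$, \eqref{eq:tight} gives $\nu(\W)=1$. Let $|\phi|\le1$, and let $t$ be so large that $\phi$ depends only on the last $t$ letters. Replacing all but the last $t$ letters of $w$ by blanks changes each of $P\phi(w)$ and $L\phi(w)$ by at most $2D_t(w)$. So $P\phi$ and $L\phi$ are within $2D_t$ of local functions, and the result follows from \eqref{eq:tight}.
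\end{proof}

\begin{lemma}\label{lem:wait}
Let $s,t\in\N$ and $u=W_n^{(t)}$. Given the history up to time $n$ and $V_{n+1}=x$, the probability that item $n+1$ is in the buffer at time $n+1+s$ is at most
\[
f_u(x)\;\Pb\bigl(\mathrm{Bin}(s,Kf_u(x))\le t\bigr).
\]
In particular, every arriving item is a.s.\ matched in finite time.
\end{lemma}

\begin{proof}
To join the buffer, item $n+1$ must have no neighbor among the items of $u$, which has probability $f_u(x)$. Independently, each of the next $s$ items is a neighbor of $n+1$ and of no item of $u$ with probability $Kf_u(x)$. If $n+1$ stays in the buffer, each such item is matched with one of $n-t+1,\dots,n$, so there are at most $t$ of them. For the last assertion, note that $Kf_u(x)\ge D(x)-D_t(W_n)>0$ for large $t$, and let $s\to\infty$.
\end{proof}

The same argument applies to an item present in the initial state. This proves assertion (iii).

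\subsection{Existence}\label{sec:exist}
Let $\mu\in\Ncond(\kappa)$. Put $\kappa_j=\max(\kappa,1/j)$, and mark by an index $j$ the objects defined from this kernel. It has no independent set, and its degrees are at least $1/j$. Section \ref{sec:pi} thus gives a probability $\Pi_j$ on finite buffers with $\Pi_jL_j=\Pi_j$. Given $\delta>0$, take $\lambda,\rho$ from Lemma \ref{lem:gap}(a) for $\kappa$. By \eqref{eq:PF} and Lemma \ref{lem:decay},
\[
\Pi_j(D^j_t\ge\delta)=\int_{\{D^j(u)\ge\delta\}}L_j^t1(u)\,\Pi_j(\dd u)\le e^\lambda\rho^t.
\]
As $\delta$ is arbitrary,
\begin{equation}\label{eq:unif}
\sup_j\Pi_jD_t\le\sup_j\Pi_jD_t^j\longrightarrow0\qquad(t\to\infty).
\end{equation}
Since all weights $\ell$ are at most $1$, the law of the last $t$ letters under $\Pi_j$ is at most $\omu^{\otimes t}$. By Lemma \ref{lem:compact}, along a subsequence $\Pi_j$ converges locally to a probability $\Pi$ on $\W$, and $\Pi_jL\phi\to\Pi L\phi$ for local $\phi$. Moreover, if $|\phi|\le1$, then for all $t$
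\[
|L_j\phi(w)-L\phi(w)|\le2\int(f_w-f_w^j)\,\dd\mu\le2\bigl(t/j+D_t^j(w)\bigr).
\]
With \eqref{eq:unif}, this lets us pass to the limit in $\Pi_jL_j\phi=\Pi_j\phi$. So $\Pi$ has product form, and it is stationary by Proposition \ref{prop:balance}.

\subsection{Necessity of \Ncond}\label{sec:crit}
Suppose that there is a stationary version, and an independent set $I$ with $\mu(I)\ge\mu(J)$, where $J=\E(I)$. As before we assume $I\cap J=\emptyset$. By Lemma \ref{lem:wait}, every item $i\in\Z$ has a partner $m(i)$. Stationarity gives
\[
\mu(I)=\sum_{k\in\Z}\Pb\bigl(V_0\in I,\,m(0)=k\bigr)=\sum_{k\in\Z}\Pb\bigl(V_{-k}\in I,\,m(-k)=0\bigr)=\Pb(V_{m(0)}\in I).
\]
Almost surely, $V_{m(0)}\in I$ implies $V_0\in J$. So $\mu(I)=\mu(J)$, and $I$-items and $J$-items are matched only with each other.

Let $Y_n=(Y_n^I,Y_n^J)$ be the two words obtained from $W_n$ by keeping only the letters in $I$, respectively in $J$, and padding with blanks on the left if necessary. Define a transition operator $P_I$ on such pairs as follows. An item of law $\mu(\cdot\mid I)$ arrives. It deletes its oldest neighbor from the second word, or is appended to the first word if it has no such neighbor. Define $P_J$ symmetrically. By the previous paragraph, $Y_n$ makes a $P_I$-step when an $I$-item arrives, makes a $P_J$-step when a $J$-item arrives, and is unchanged otherwise. Hence the law $\chi$ of $Y_0$ satisfies
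\[
\chi=\chi\,\frac{P_I+P_J}2.
\]

The two operators commute. Indeed, consider one new item of each kind. If one of them has a neighbor in the opposite word, it takes the oldest such neighbor in either order, and has no effect on the other new item. If neither has, then in either order they are matched together if they are neighbors, and are both appended otherwise.

Expand $\chi P_I=\chi\bigl(\frac{P_I+P_J}2\bigr)^nP_I$ and $\chi=\chi\bigl(\frac{P_I+P_J}2\bigr)^{n+1}$ by the binomial formula. In total variation norm, this gives
\[
\|\chi P_I-\chi\|\le2^{-n-1}\sum_k\left|\binom n{k-1}-\binom nk\right|=2^{-n}\binom n{\lfloor n/2\rfloor}\longrightarrow0.
\]
So $\chi P_I=\chi$. Now start from $\chi$ and perform $N$ steps of $P_I$. Each step produces a match with the same probability $a$. A match either uses one of the last $t$ letters of $Y_0^J$, or requires the new item to have a neighbor among the older ones. Thus
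\[
Na\le t+N\,\Eb[D_t(Y_0^J)]/\mu(I).
\]
Since $D_t(Y_0^J)\le D_t(W_0)$, letting $N\to\infty$ and then $t\to\infty$ gives $a=0$. So no $I$-item is matched on arrival. By symmetry, no $J$-item is either. Then no $I$-item is ever matched, a contradiction.

\subsection{Uniqueness}\label{sec:uniq}
Let $\mu\in\Ncond(\kappa)$, and let $\Pi^1,\Pi^2$ be stationary. Realize their stationary versions $W^1,W^2$ with the same input $\xi$, and conditionally independent given $\xi$. The triple is stationary. For $e=1,2$, the conditional law of $(W_k^e)_{k\le n}$ given $\xi$ depends only on $(\xi_k)_{k\le n}$. Hence $(\xi_k)_{k>n}$ is independent of $\F_n=\sigma(\xi_k,W_k^1,W_k^2:k\le n)$. Let $B_n^e\subset\Z$ be the set of items in buffer $e$ at time $n$. The elements of $\Delta_n=B_n^1\triangle B_n^2$ are called \emph{discrepancies}.

When an item $v$ arrives, let $a_e$ be its oldest neighbor in buffer $e$, or $a_e=v$ if there is none. Buffer $e$ is replaced by its symmetric difference with $\{a_e\}$. If $a_1=a_2$, the discrepancies do not change. Otherwise the older of $a_1,a_2$ is a discrepancy. So either one discrepancy disappears and one appears, or two disappear. We call the second case an \emph{annihilation}.

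Each item becomes a discrepancy at most once, and can stop being one only afterwards. By stationarity, the mean number of discrepancies disappearing at a given step is the probability that item $0$ ever stops being one. This is at most the probability that item $0$ ever becomes one, which is the mean number appearing at a given step. Therefore
\begin{equation}\label{eq:noann}
\text{almost surely, no annihilation occurs.}
\end{equation}

A \emph{feed} is a finite sequence of distinct items of $\N_+$. To apply it to a buffer is to let these items arrive in the given order, with their compatibilities in $G$. Relabelling the positive items by a deterministic injection of $\N_+$ into itself preserves the conditional law, given $\F_0$, of their classes and edges. As there are countably many feeds, \eqref{eq:noann} implies that
\begin{equation}\label{eq:nofeed}
\text{a.s., no feed applied to both $B_0^1$ and $B_0^2$ produces an annihilation.}
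\end{equation}
We show next that such a feed exists as soon as there are two discrepancies. Let $B=B_0^1\cup B_0^2\cup\{1\}$, and call the items $2,3,\dots$ \emph{spare}.

\begin{lemma}\label{lem:spare}
The following hold almost surely.
\begin{enumerate}
\item[(a)] The graph induced on the spare items is connected and not bipartite, and every item of $\Z$ has a spare neighbor.
\item[(b)] Each spare item $v$ has finitely many neighbors in $B$. For every finite set $S\not\ni v$ of spare items, infinitely many spare items have the same neighbors as $v$ in $B\cup S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $x\in\V$, and let $A_1=\{\kappa(x,\cdot)>0\}$ and $A_{j+1}=\E(A_j)$. Let $O$ and $E$ be the unions of the $A_j$ over odd and even $j$ respectively. Then $\mu(O)>0$, $\E(O)=E$ and $\E(E)\subset O$. So $O\cap E$ contains its own neighborhood, and has measure $0$ or $1$ by connectedness. In the first case, \Ncond\ applied to $O$ and then to $E$ gives $\mu(O)<\mu(E)<\mu(O)$, which is absurd. Hence $\mu(E)=1$ and $\E(E)=\V$. Thus each $y\in\V$ lies in $A_j$ for some odd $j\ge3$.

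This means that, given two distinct items of classes $x$ and $y$, any $j-1$ further items form the interior of a path between them with positive probability. Disjoint groups of spare items give conditionally independent trials. So a.s.\ any two distinct items are joined by a path of odd length at least $3$ with spare interior. Applying this also to two spare items with a common spare neighbor gives an odd closed walk, and (a) follows.

(b) Finiteness holds because $W_0^1,W_0^2\in\W$. Given $\F_1$ and the classes of the items of $S$, the neighborhoods in $B\cup S$ of the other spare items are i.i.d. They take values in the countable set of finite subsets of $B\cup S$. So a.s.\ every value that occurs does so infinitely often.
\end{proof}

\begin{lemma}\label{lem:ann}
Almost surely, for any two buffers $C^1,C^2\subset B$ with $|C^1\triangle C^2|\ge2$, some feed of spare items, applied to both, produces an annihilation.
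\end{lemma}

\begin{proof}
Take two discrepancies $p,q$. By Lemma \ref{lem:spare}(a), there is a finite, connected, non-bipartite graph $\Gamma$ of spare items that contains a neighbor of $p$ and a neighbor of $q$. Let $B'$ be the set of items of $B$ with a neighbor in $\Gamma$. It is finite and contains $p$ and $q$.

We construct disjoint infinite sets $R_h$ of spare items, indexed by the nodes $h$ of $\Gamma$, such that:
\begin{itemize}
\item every item of $R_h$ has the same neighbors in $B$ as $h$;
\item $R_h$ is completely joined to $R_{h'}$ whenever $hh'$ is an edge of $\Gamma$.
\end{itemize}
Start with $R_h=\{h\}$ and enlarge the sets in turn. To enlarge $R_h$, apply Lemma \ref{lem:spare}(b) with $v=h$ and with $S$ the set of all other items chosen so far. This preserves both properties. Let $R=\bigcup_hR_h$.

Each item of $B'\cup R$ is completely joined to some $R_h$, and any two nodes of $\Gamma$ are joined by a walk of odd length. So any two distinct items of $B'\cup R$ are joined by a path of odd length at least $3$, whose interior lies in $R$ and avoids any prescribed finite set.

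A feed taken from $R$ affects only the parts $X^1,X^2$ of the two buffers that lie in $B'\cup R$, and these parts are finite. Suppose that no such feed produces an annihilation. Then $|X^1\triangle X^2|$ keeps its initial value, which is at least $2$. As long as $X^1\ne\emptyset$, feed an unused item of $R$ that has a neighbor in $X^1$. After finitely many steps, $X^1=\emptyset$ and $|X^2|\ge2$.

Join two items of $X^2$ by a path $a,v_1,\dots,v_{2r},b$, with $r\ge1$ and with unused interior in $R$. Orient it so that $a$ is older than $b$, and feed $v_1,v_2$. In the first system these two items are matched together, so $X^1$ is empty again. In the second system $v_1$ takes an item at least as old as $a$, so $b$ stays. If $v_2$ found a match there, this would be an annihilation. So $v_2$ joins $X^2$, and in particular it is not a neighbor of $b$, which forces $r\ge2$. We are back in the same situation with the path $v_2,\dots,v_{2r},b$, to be oriented anew, and with $r-1$ in place of $r$. This cannot go on forever, a contradiction.
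\end{proof}

By \eqref{eq:nofeed} and Lemma \ref{lem:ann}, $|\Delta_0|\le1$ almost surely. Fix a local function $\phi$ and let
\[
\Phi^e=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\phi(W_n^e).
\]
By the ergodic theorem, this limit exists and has mean $\Pi^e\phi$. It also equals the corresponding average over negative times, so it is $\F_0$-measurable. The relabelling invariance therefore gives the following. Almost surely, for every feed and every $n_0$ exceeding all its items, if we apply this feed to $W_0^e$ and then let $n_0,n_0+1,\dots$ arrive, the time average of $\phi$ is still $\Phi^e$.

If $\Delta_0=\emptyset$, then $\Phi^1=\Phi^2$. If $|\Delta_0|=1$, feed item $1$ to the second system only. This changes its buffer by exactly one item, so there are now $0$ or $2$ discrepancies. By Lemma \ref{lem:ann}, a common feed of spare items makes the two buffers equal. Let the same items $n_0,n_0+1,\dots$ then arrive in both systems. The two values of $\phi$ agree after a bounded number of steps, so again $\Phi^1=\Phi^2$. Taking expectations gives $\Pi^1\phi=\Pi^2\phi$, and hence $\Pi^1=\Pi^2$.

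\subsection{Convergence}\label{sec:conv}
Let $\mu\in\Ncond(\kappa)$ and $w\in\W$, and put $\nu_N=\frac1N\sum_{n<N}\delta_wP^n$. For $n\ge t$, the last $t$ letters of $W_n$ are obtained from $V_{n-t+1}\dots V_n$ by blanking some letters, so their law is at most $\omu^{\otimes t}$. By Lemma \ref{lem:compact}(a), every subsequence of $(\nu_N)$ has a further subsequence with a local limit $\nu$. All limits in $N$ are taken along the latter. We check \eqref{eq:tight}.

Let $p_t$ be the $\nu$-probability that the letter of index $t$ is not blank. Then
\[
p_t=\lim_N\frac1N\sum_{i=1}^N\Pb(\text{item $i$ is in the buffer at time }i+t),
\]
so $p_t$ decreases to a limit $p_\infty$.

The quantity $N\nu_ND_t$ is the mean number of items $n+1\in\intv1N$ that are matched on arrival with an item $i\le n-t$. Such a partner $i$ is in the buffer at time $i+t$ if $i\ge1$. For every $k$, the mean number of partners $i\le0$ is at most $k+ND_k(w)$, so it is $o(N)$. Hence
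\begin{equation}\label{eq:flux}
\limsup_N\nu_ND_t\le p_t.
\end{equation}

Fix $t$ and $\delta>0$, and take $\rho$ from Lemma \ref{lem:gap}(a). Let $\theta>0$. By the two parts of that lemma, for $\lambda$ large enough and every word $u$,
\[
\int f_ue^{-\lambda Kf_u}\,\dd\mu=H_\lambda(f_u)-1+D(u)\le D(u)+\theta-(1-\rho)\ind_{\{D(u)\ge\delta\}}.
\]
For $s$ large enough, $\Pb(\mathrm{Bin}(s,a)\le t)\le e^{-\lambda a}+\theta$ for all $a\in[0,1]$. Indeed, this is trivial for $a\le\theta/\lambda$, and the left side tends to $0$ uniformly for the other values of $a$. Lemma \ref{lem:wait} and \eqref{eq:flux} now give
\[
p_\infty\le p_s\le p_t+2\theta-(1-\rho)\limsup_N\nu_N(D_t\ge\delta).
\]
As $\rho$ does not depend on $\theta$, we may let $\theta\to0$, and obtain
\[
\limsup_N\nu_ND_t\le\delta+\frac{p_t-p_\infty}{1-\rho}.
\]
Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{eq:tight}.

Since $\nu_NP\phi-\nu_N\phi\to0$ for bounded $\phi$, Lemma \ref{lem:compact}(b) shows that $\nu$ is a stationary probability on $\W$. By uniqueness, $\nu=\Pi$. So the whole sequence $(\nu_N)$ converges locally to $\Pi$.

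\subsection{Concluding the proof}
Sections \ref{sec:exist} and \ref{sec:crit} show that a stationary probability exists if and only if $\mu\in\Ncond(\kappa)$. Assertion (i) follows from Sections \ref{sec:exist} and \ref{sec:uniq} and Proposition \ref{prop:balance}. Assertion (ii) was proved in Section \ref{sec:conv}, and (iii) follows from Lemma \ref{lem:wait}.

It remains to prove (iv). If $\mu\in\Icond(\kappa)$, then by uniqueness $\Pi$ is the probability of Theorem \ref{thm:stab}, so the buffer is finite. In general, \eqref{eq:PF} shows that the restriction of $\Pi$ to $\{|w|<\infty\}$ equals $\Pi(\{\varepsilon\})\,\pi$, with $\pi$ as in \eqref{eq:pi}. If $\mu\notin\Icond(\kappa)$, then $\pi(|w|=1)=\int\dd\mu/D=\infty$. This forces $\Pi(\{\varepsilon\})=0$, and so $\Pi(|w|<\infty)=0$. \qed

\end{document}
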